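\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\widetilde{\mathcal{T}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Weighted Shifts, Renewal Theory and Toeplitz Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muhly and Solel modeled noncommutative discs over a $W^*$-correspondence $E$ by shifts with operator weights $Z$. Under three hypotheses, they showed that the $C^*$-algebra $\T(E,Z)$ of these shifts contains Pimsner's Toeplitz algebra $\T(E)$. We prove that two of the hypotheses already force $\T(E,Z)$ to be unitarily equivalent to $\T(E)$. This is a consequence of two general theorems. The first is a renewal theorem for noncommuting operators, which shows that the weights have an approximate Markov property. The second shows that any weights with this property, whether or not they come from a disc, are equivalent to convergent weights that generate the unweighted algebra. It contains Kuzmin's theorem on $q$-Fock space as a special case. We determine which points of the disc give $C^*$-representations. For arbitrary discs, we also determine which points give ultraweakly continuous representations of the weighted Hardy algebra, a problem left open by Muhly and Solel.
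\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the theory of weighted shifts that Paul Muhly and Baruch Solel began in \cite{MS16}. Building on work of M\"uller \cite{Muller} and Popescu \cite{Popescu}, they start with positive operators $X_k$ on the tensor powers of a $W^*$-correspondence $E$, and with the ``disc'' of all $\z$ such that
\[
\sum_{k\geq1}\z^{(k)}(X_k\ot I)\z^{(k)*}\leq I.
\]
They construct weights $Z$ whose shifts model the points of the disc, and they prove that the disc parametrizes the completely contractive representations of the weighted tensor algebra $\T_+(E,Z)$. The boundary of the disc is governed by two larger algebras: the $C^*$-algebra $\T(E,Z)$, through which dilations are made, and the ultraweak closure $H^\infty(E,Z)$, which carries the functional calculus. Much less has been known about these.

Under three assumptions, called Hypotheses A, B and C, it is shown in \cite{MS16} that $\T(E,Z)$ contains Pimsner's algebra $\T(E)$ \cite{Pimsner}, but the larger algebra is not identified. Following O'Donovan \cite{OD}, Muhly and Solel, and then Helmer and Solel \cite{HS1,HS2}, wrote its natural quotient in special cases as a crossed product or a Cuntz--Pimsner algebra. The coefficient algebra in these descriptions depends on the weights and is hard to compute. For essentially periodic weights it can be computed, and the result may differ from the unweighted algebra \cite{Kribs,HS1}. The best studied noncommuting weights are those of the $q$-Fock space over $\mathbb{C}^d$. Their $C^*$-algebra was identified with $\T(\mathbb{C}^d)$ for small $|q|$ by J\o rgensen, Schmitt and Werner \cite{JSW} and by Dykema and Nica \cite{DN}. Kuzmin \cite{Kuzmin} did this for all $|q|<1$ some thirty years later, using the classification of Kirchberg algebras.

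Our main result, Theorem \ref{thm:main}, is a general theorem of this kind over an arbitrary coefficient algebra. We isolate a condition on the weighted inner products, which we call \emph{locality}. Roughly, it says that multiplication of tensors is uniformly bounded above and below, and that annihilation on the left commutes with creation on the right up to an exponentially small error. We prove that every local weight sequence is equivalent to one that converges exponentially fast and for which, when $E$ is finitely generated,
\[
\T(E,Z)=\T(E).
\]
If $E$ is not finitely generated, the same holds for a natural enlargement of the two algebras. The proof is constructive and makes no use of classification.

To apply this to the discs of \cite{MS16}, we prove an operator version of the renewal theorems of Erd\H{o}s, Feller and Pollard \cite{EFP} and of Kendall \cite{Kendall}. This is Theorem \ref{thm:renewal}. It shows that Hypothesis C implies locality, with no commutativity among the $X_k$. Consequently Hypothesis B is redundant, and \emph{under Hypotheses A and C the weighted Toeplitz algebra is unitarily equivalent to the unweighted one}. This covers every disc over a finitely generated correspondence that is defined by finitely many $X_k$. In contrast, the algebras $\T_+(E,Z)$ depend strongly on $X$ \cite{AL}. We deduce an intrinsic description of the points that give $C^*$-representations (Theorem \ref{thm:coburn}). When $E=\mathbb{C}^d$, Hypothesis C can be relaxed to a first moment condition (Theorem \ref{thm:mean}), and a scalar example shows that moments of lower order do not suffice.

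Section \ref{sec:AC} is independent of the rest and much more elementary. There we determine, for every disc, the set $\mathcal{AC}(\sigma)$ of points that give ultraweakly continuous representations of $H^\infty(E,Z)$. This answers the question raised in \cite[Section 7]{MS16} and completes the characterization of Berezin transforms begun there.

\section{Preliminaries}

We follow the notation of \cite{MS16}, whose results we cite by their numbers in the arXiv version. Throughout, $M$ is a $W^*$-algebra and $E$ is a full $W^*$-correspondence over $M$ with a faithful, unital left action $\varphi$. We write $I_n$ for the identity on $E^{\ot n}$ and $\A_n$ for the commutant of the left action in $\LL(E^{\ot n})$. The operator $A\ot B$ is defined whenever $A\in\LL(E^{\ot k},E^{\ot l})$ and $B\in\A_n$. Since $E$ is full, $B\mapsto I_k\ot B$ is isometric. Insertion operators are written $L_\xi\eta=\xi\ot\eta$.

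On the Fock space $\F(E)$, let $P_n$ be the projection onto $E^{\ot n}$ and let $Q_k=\sum_{n\geq k}P_n$. For $A\in\LL(E^{\ot k},E^{\ot l})$, let $\widetilde A$ be the operator that equals $A\ot I_n$ on $E^{\ot(k+n)}$ and vanishes on the summands of degree less than $k$.

A \emph{weight sequence} is a bounded sequence of invertible operators $Z_n\in\A_n$ with $Z_0=I_0$. We write $Y_n$ for the product called $Z^{(n)}$ in \cite{MS16}, so that $Y_0=I_0$ and $Y_n=Z_n(I_1\ot Y_{n-1})$. The \emph{weighted shifts} are
\[
W_\xi\eta=Y_{k+n}(\xi\ot Y_n^{-1}\eta),\qquad \xi\in E^{\ot k},\ \eta\in E^{\ot n}.
\]
We define $W^{(k)}:E^{\ot k}\ot\F(E)\to\F(E)$ by $W^{(k)}(\xi\ot\eta)=W_\xi\eta$, and put $W=W^{(1)}$. The shifts and the left action $\varphi_\infty(M)$ generate $\T_+(E,Z)$ as a norm closed algebra, $H^\infty(E,Z)$ as an ultraweakly closed algebra, and $\T(E,Z)$ as a $C^*$-algebra. We let $\TT(E,Z)\supseteq\T(E,Z)$ be the $C^*$-algebra generated by the operators
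\begin{equation}\label{eq:gens}
W^{(l)}(A\ot I_{\F(E)})W^{(k)*},\qquad k,l\geq0,\quad A\in\LL(E^{\ot k},E^{\ot l}).
\end{equation}
When every $Z_n=I_n$, we write $T_\xi$, $\T(E)$ and $\TT(E)$, and \eqref{eq:gens} is $\widetilde A$.

A \emph{kernel} is a sequence $K$ of positive invertible operators $K_n\in\A_n$ with $K_0=I_0$. The kernel of $Z$ is $K_n=(Y_n^*Y_n)^{-1}$, which is denoted $R_n^2$ in \cite{MS16}. Weight sequences $Z$ and $Z'$ are \emph{equivalent} if they have the same kernel. In that case ${\rm diag}[Y_n'Y_n^{-1}]$ is a unitary that commutes with $\varphi_\infty(M)$ and conjugates the shifts and algebras of $Z$ to those of $Z'$.

We multiply sequences by the rule $(A*B)_n=\sum_iA_i\ot B_{n-i}$. Each kernel is uniquely of the form $K=(1-X)^{-1}$ for a sequence of self-adjoint operators $X_l\in\A_l$, $l\geq1$, which we call its \emph{symbol}. Explicitly, for $N\geq1$,
\begin{equation}\label{eq:renewal}
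K_N=\sum_{l_1+\dots+l_p=N}X_{l_1}\ot\dots\ot X_{l_p}
=\sum_{l=1}^NX_l\ot K_{N-l}=\sum_{l=1}^NK_{N-l}\ot X_l .
\end{equation}
If the terms of the first sum are sorted according to the factor, if any, that straddles a given position $m$, one obtains
\begin{equation}\label{eq:cut}
K_N=K_m\ot K_{N-m}+\sum_{0\leq i<m<j\leq N}K_i\ot X_{j-i}\ot K_{N-j}.
\end{equation}

A sequence $X$ is \emph{admissible} if every $X_l\geq0$, $X_1$ is invertible and $\limsup\|X_l\|^{1/l}<\infty$. The weights \emph{associated} with $X$ are those with kernel $(1-X)^{-1}$. Exactly one such sequence consists of positive operators \cite[Lemma 4.9]{MS16}.

Let $\sigma$ be a normal representation of $M$ on $H$. Let $\mathfrak I(\sigma^E\circ\varphi,\sigma)$ be the space of operators $\z:E\ot_\sigma H\to H$ that intertwine the actions of $M$, and let $\z^{(0)}=I_H$ and $\z^{(k+1)}=\z(I_E\ot\z^{(k)})$. For admissible $X$ put
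\[
\Phi_\z(a)=\sum_{k\geq1}\z^{(k)}(X_k\ot a)\z^{(k)*},\qquad a\in\sigma(M)'.
\]
The closed disc $\overline{D(X,\sigma)}$ consists of the $\z$ with $\Phi_\z(I)\leq I$. By \cite[Theorem 5.1]{MS16}, these are exactly the $\z$ for which $\sigma$ and $W_\xi\mapsto\z^{(k)}L_\xi$ define a completely contractive representation $\sigma\times\z$ of $\T_+(E,Z)$.

The hypotheses of \cite[Section 6]{MS16} are the following. We assume them only where we say so.
\begin{quote}
\textbf{Hypothesis A.} $\mathcal K(E^{\ot k})=\LL(E^{\ot k})$ for every $k$.

\noindent\textbf{Hypothesis B.} $Z_k\geq\epsilon I_k$ for some $\epsilon>0$ and every $k$.

\noindent\textbf{Hypothesis C.} $X_1\geq aI_1$ for some $a>\limsup\|X_k\|^{1/k}$.
\end{quote}
Under Hypothesis A, $I_1$ is a finite sum $\sum\xi_i\ot\xi_i^*$ of rank one operators. Then $E^{\ot k}$ is spanned by elementary tensors, and each operator \eqref{eq:gens} is a finite sum of operators $W_\xi W_\eta^*$. So in this case $\TT(E,Z)=\T(E,Z)$.

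Finally, $x\lesssim y$ means that $x\leq cy$ for a constant $c$ independent of all tensor degrees and of any deformation parameter.

\section{The Setting}

The algebra of a classical weighted shift is the Toeplitz algebra when the weights converge to a nonzero limit. The analogue here is that $Z_{n+1}$ should be close to $Z_n\ot I_1$. This property is not invariant under equivalence, however, and for noncommuting weights it is not clear which representative to test. We therefore look for a condition on the kernel.

Let $K$ be a kernel. For $A\in\A_n$, put
\[
\|A\|_K=\|K_n^{-1/2}AK_n^{1/2}\|,\qquad A^\sharp=K_nA^*K_n^{-1}.
\]
These are the norm and the adjoint of $A$ for the weighted inner product $\langle\xi,K_n^{-1}\eta\rangle$. In particular $\|A^\sharp\|_K=\|A\|_K$. If $A$ is self-adjoint, then $\|AK_n^{-1}\|_K\leq c$ if and only if $-cK_n\leq A\leq cK_n$. The adjoint of the multiplication map $E^{\ot m}\ot E^{\ot n}\to E^{\ot(m+n)}$ for the weighted inner products is
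\[
S_{m,n}=(K_m\ot K_n)K_{m+n}^{-1}.
\]
We shall also use
\begin{gather*}
\Gamma_{a,b,c}=(K_{a+b}\ot I_c)(I_a\ot K_b^{-1}\ot I_c)(I_a\ot K_{b+c})K_{a+b+c}^{-1},\\
\mu(b)=\sup_{a,c\geq0}\|\Gamma_{a,b,c}-I\|_K .
\end{gather*}

\begin{defn}
A kernel $K$ is \emph{quasi-multiplicative} if there is a constant $C$ such that
\[
C^{-1}K_{m+n}\leq K_m\ot K_n\leq CK_{m+n},\qquad m,n\geq0.
\]
A quasi-multiplicative kernel is \emph{mixing} if $\mu(b)\to0$. It is \emph{local} if $\mu(b)\lesssim\theta^b$ for some $\theta\in(0,1)$.
\end{defn}

For probabilities of words, $\Gamma=I$ is the Markov property. The same noncommutative expression is used to measure conditional independence in Gibbs states of spin chains; see Bluhm, Capel and P\'erez-Hern\'andez \cite{BCP}. Note that no positivity of the symbol is required.

Given a weight sequence $Z$, put
\[
B_{m,n}=Y_{m+n}(Y_m\ot Y_n)^{-1}.
\]
Thus $B_{m,0}=I_m$ and $Z_{n+1}=B_{1,n}(Z_1\ot I_n)$. Our principal goal is

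\begin{thm}\label{thm:main}
The following conditions on a kernel $K$ are equivalent.
\begin{enumerate}
\item $K$ is local.
\item $K$ is the kernel of a weight sequence $Z$ such that the operators $B_{m,n}^{\pm1}$ are uniformly bounded and, for some $\lambda\in(0,1)$,
\begin{equation}\label{eq:conv}
\|B_{m,n}-B_{m,n-1}\ot I_1\|\lesssim\lambda^n,\qquad
\|B_{m,n}-I_1\ot B_{m-1,n}\|\lesssim\lambda^m .
\end{equation}
\end{enumerate}
For weights as in (2), $\TT(E,Z)=\TT(E)$. In particular, $\T(E,Z)=\T(E)$ under Hypothesis A.
\end{thm}

The equivalence is proved in Section \ref{sec:transport} and the equality in Section \ref{sec:toeplitz}. We first record two elementary lemmas. The first part of Lemma \ref{lem:calc} will be used without comment.

\begin{lem}\label{lem:calc}
Let $K$ be quasi-multiplicative with constant $C$.
\begin{enumerate}
\item $\|S_{m,n}^{\pm1}\|_K\leq C$, and $\|I_i\ot A\ot I_j\|_K\leq C^2\|A\|_K$ for $A\in\A_n$.
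\item Each of the numbers
\[
\|S_{a,b+c}-S_{a,b}\ot I_c\|_K,\qquad\|S_{a+b,c}-I_a\ot S_{b,c}\|_K
\]
agrees with $\|\Gamma_{a,b,c}-I\|_K$ to within a factor $C^3$.
\item $K$ is local if and only if $\|S_{m,n}-S_{m,n-1}\ot I_1\|_K\lesssim\theta^n$ for some $\theta<1$. In that case $\|S_{m,n}-I_1\ot S_{m-1,n}\|_K\lesssim\theta^m$ as well.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $K_{m+n}^{-1/2}S_{m,n}K_{m+n}^{1/2}$ is positive with spectrum in $[C^{-1},C]$. If $N=i+n+j$ and $R=K_i\ot K_n\ot K_j$, then $K_N^{-1/2}R^{1/2}$ and its inverse have norm at most $C$. This proves (1). Part (2) follows from (1) and the identities
\[
\Gamma_{a,b,c}=(S_{a,b}^{-1}\ot I_c)S_{a,b+c},\qquad
\Gamma_{a,b,c}^\sharp=(I_a\ot S_{b,c}^{-1})S_{a+b,c}.
\]
Part (3) follows from (2) by telescoping.
\end{proof}

Let $V_k$ be the diagonal operator on $\F(E)$ that equals $B_{k,n}$ on $E^{\ot(k+n)}$ and vanishes in degrees less than $k$. Inverses of such operators are taken on the range of $Q_k$ and extended by zero.

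\begin{lem}\label{lem:V}
Let $Z$ be a weight sequence with kernel $K$. Then
\begin{equation}\label{eq:BB}
\|Y_nAY_n^{-1}\|=\|A\|_K,\qquad Y_{m+n}S_{m,n}Y_{m+n}^{-1}=B_{m,n}B_{m,n}^* .
\end{equation}
Hence $K$ is quasi-multiplicative if and only if the $B_{m,n}^{\pm1}$ are uniformly bounded. In that case $\TT(E,Z)$ is generated by the operators $V_l\widetilde AV_k^*$, with $A\in\LL(E^{\ot k},E^{\ot l})$, and it contains the operators $V_l\widetilde AV_k^{-1}$.
\end{lem}

\begin{proof}
The formulas \eqref{eq:BB} hold because $Y_nK_n^{1/2}$ is unitary. The operator \eqref{eq:gens} is $V_l(Y_lAY_k^*)^{\sim}V_k^*$, which gives the generators. In particular $V_kV_k^*\in\TT(E,Z)$. This operator is bounded below on the range of $Q_k$, so $(V_kV_k^*)^{-1}\in\TT(E,Z)$ too. Finally, $V_k^{-1}=V_k^*(V_kV_k^*)^{-1}$.
\end{proof}

\section{A Renewal Theorem}

In this section $X$ is admissible and $K$ is its kernel. If $X_l=f_lI_l$ for a probability distribution $f$, then \eqref{eq:renewal} is the renewal equation. In that case $K_n=u_nI_n$, where $u_n$ is the probability that a random walk with steps distributed by $f$ visits $n$.

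\begin{defn}
Let $\epsilon_l$ be the least number such that $X_l\leq\epsilon_lK_l$. We say that $X$ has \emph{finite mean} if $\sum l\epsilon_l<\infty$, and that $X$ is \emph{geometric} if $\epsilon_l\lesssim\theta^l$ for some $\theta\in(0,1)$.
\end{defn}

In the probabilistic case $\epsilon_l=f_l/u_l$, and by \cite{EFP} finite mean has its usual meaning. Hypothesis C implies that $X$ is geometric, because $K_l\geq X_1^{\ot l}\geq a^lI_l$.

\begin{thm}\label{thm:renewal}
If $X$ has finite mean, then $K$ is mixing. If $X$ is geometric, then $K$ is local, with constants that depend only on the geometric bound for $\epsilon_l$ and on the constant of quasi-multiplicativity.
\end{thm}

Fourier analysis and coupling, which are used in the scalar case, are not available here. Instead we treat \eqref{eq:renewal} as an elliptic equation and prove an energy inequality. The geometric case is then finished by Widman's hole-filling device \cite{Widman}.

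\begin{proof}
Fix $N$, and for $0\leq i<j\leq N$ put
\[
\omega_{ij}=K_i\ot X_{j-i}\ot K_{N-j},\qquad r_j=K_j\ot K_{N-j},\qquad r_0=K_N .
\]
By \eqref{eq:cut} we have $K_m\ot K_n\leq K_{m+n}$ for all $m,n$. Hence $0\leq\omega_{ij}\leq\epsilon_{j-i}K_N$. Choose $L$ with $\sum_{l>L}l\epsilon_l\leq\frac12$. The terms of \eqref{eq:cut} with $j-i>L$ add up to at most $\frac12K_N$. There are at most $L^2$ others. For these, $X_{j-i}\leq c_LK_{m-i}\ot K_{j-m}$ with a constant $c_L$, and so $\omega_{ij}\leq c_Lr_m$. Therefore $K_N\leq2(1+L^2c_L)r_m$, and $K$ is quasi-multiplicative. Let $C$ be any constant of quasi-multiplicativity. Since $X_1=K_1$,
\begin{equation}\label{eq:elliptic}
r_j\geq C^{-2}K_N,\qquad\omega_{j-1,j}\geq C^{-2}K_N .
\end{equation}

Represent $\A_N$ faithfully on a Hilbert space. For $R\geq0$ write $R[v]=\langle v,Rv\rangle$, and put $|v|^2=K_N[v]$. Then $\|A\|_K$ is the norm of $A^*$ with respect to $|\cdot|$. Write $N=a+b+c$, fix $v$ with $|v|=1$, and set
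\[
v_j=(S_{a,j-a}\ot I_{N-j})^*v\quad(a\leq j\leq N),\qquad v_j=0\quad(0\leq j<a).
\]
Thus $|v_j|\leq C^3$. By Lemma \ref{lem:calc}(2), our task is to estimate $|v_N-v_{a+b}|$ in terms of $b$ alone.

By \eqref{eq:renewal}, $\sum_{i<j}\omega_{ij}=r_j$ for $j>0$, and $\sum_{j>i}\omega_{ij}=r_i$ for $i<N$. For $a\leq i<j$ we have
\begin{align*}
r_jv_j&=(K_a\ot K_{j-a}\ot K_{N-j})v,\\
\omega_{ij}v_i&=(K_a\ot K_{i-a}\ot X_{j-i}\ot K_{N-j})v .
\end{align*}
So \eqref{eq:renewal} also gives $\sum_{i<j}\omega_{ij}(v_i-v_j)=0$ for $j>a$. For these $j$ and any vector $w$, it follows that
\[
\sum_{i<j}\omega_{ij}[v_i-w]=r_j[v_j-w]+\sum_{i<j}\omega_{ij}[v_i-v_j].
\]
Let $a\leq k<n\leq N$, take $w=v_k$, and sum over $k<j\leq n$. On the left, the terms with $i>k$ contribute at most $\sum_{k<i<n}r_i[v_i-v_k]$, and this sum also occurs on the right. Cancel it, and keep only the terms $i=j-1$ of the last sum. With $e_j=|v_j-v_{j-1}|^2$ and $\bar\epsilon_p=\sum_{l>p}\epsilon_l$, we obtain from \eqref{eq:elliptic} the energy inequality
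\begin{equation}\label{eq:energy}
|v_n-v_k|^2+\sum_{k<j\leq n}e_j\leq C^2\sum_{0\leq i<k}\bar\epsilon_{k-i}\,|v_k-v_i|^2 .
\end{equation}
It holds trivially for $n=k$.

Suppose that $X$ has finite mean, so that $\sum\bar\epsilon_p<\infty$. With $k=a$ and $n=N$, \eqref{eq:energy} gives $\sum_{j>a}e_j\lesssim1$. Let $1\leq L\leq b$. The interval $(a,a+b]$ then contains an interval $(k-L,k]$ on which $\sum e_j\lesssim1/\lfloor b/L\rfloor$. For $k-L\leq i<k$, the Cauchy--Schwarz inequality gives $|v_k-v_i|^2\lesssim L/\lfloor b/L\rfloor$. Applying \eqref{eq:energy} with this $k$, for $n=a+b$ and for $n=N$, we find that
\[
|v_N-v_{a+b}|^2\lesssim\frac{L}{\lfloor b/L\rfloor}+\sum_{p>L}\bar\epsilon_p .
\]
Letting $b\to\infty$ and then $L\to\infty$ shows that $K$ is mixing.

Suppose now that $\epsilon_l\lesssim\theta^l$. Let $\vartheta=\sqrt\theta$ and put
\[
x_k=\sum_{k<j\leq N}e_j,\qquad y_k=\sum_{1\leq j\leq k}\vartheta^{k-j}e_j .
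\]
Since $|v_k-v_i|^2\leq(k-i)\sum_{i<j\leq k}e_j$, the right side of \eqref{eq:energy} is at most $C_1y_k$ for a constant $C_1$. In particular $x_k\leq C_1y_k$ for $k\geq a$. Therefore, for $a\leq k<N$,
\[
x_{k+1}+y_{k+1}=x_k+\vartheta y_k\leq\rho\,(x_k+y_k),\qquad\rho=1-\frac{1-\vartheta}{1+C_1}<1 .
\]
Also $y_a\leq1$, so $x_a+y_a\leq1+C_1$. A last application of \eqref{eq:energy} gives $|v_N-v_{a+b}|^2\leq C_1y_{a+b}\leq C_1(1+C_1)\rho^b$.
\end{proof}

\section{Deformations and Parallel Transport}\label{sec:transport}

Here we prove the equivalence in Theorem \ref{thm:main}. We join a given local kernel to a scalar one through local kernels, and then we carry the scalar weights back along the path.

For a kernel $K$ with symbol $X$ and for $t\geq0$, let $K^t$ be the sequence obtained by replacing $X_1$ with $X_1+tI_1$ in \eqref{eq:renewal}. The resolvent identity reads
\begin{equation}\label{eq:resolvent}
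K^t_N=K_N+t\sum_{i=0}^{N-1}K^t_i\ot I_1\ot K_{N-i-1}.
\end{equation}
By iteration, $K_N^t=\sum_Ft^{|F|}K_{N,F}$, where $F$ runs over the subsets of $\{1,\dots,N\}$. Here $K_{N,F}$ is the tensor product with a factor $I_1$ at each point of $F$ and a factor $K_n$ on each maximal interval, of length $n$, in the complement of $F$. Thus $K^t$ is a kernel, with $K^t_N\geq K_N$ and $K_N^t\geq t^NI_N$.

\begin{prop}\label{prop:deform}
If $K$ is local, then the kernels $K^t$, $t\geq0$, are local with constants independent of $t$.
\end{prop}

\begin{proof}
Let $C$ and $\theta$ be constants for $K$. The expansion of $K_m^t\ot K_n^t$ is obtained from that of $K^t_{m+n}$ by splitting at most one factor in each term. So $K^t$ is quasi-multiplicative with the same constant $C$. Choose $\beta\geq1$ such that
\[
\beta^{-1}K_{i+1+j}\leq K_i\ot I_1\ot K_j\leq\beta K_{i+1+j},\qquad i,j\geq0 .
\]
Then $\beta^{-|F|}K_N\leq K_{N,F}\leq\beta^{|F|}K_N$, and therefore
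\begin{equation}\label{eq:compare}
\beta^{-N}I_N\leq K_N\leq\beta^NI_N,\qquad
(1+t/\beta)^NK_N\leq K^t_N\leq(1+\beta t)^NK_N .
\end{equation}

\emph{Small values of $t$.} Write $J=K^t$ and $\vartheta=\sqrt\theta$, and assume that $1+\beta t\leq\theta^{-1}$. Fix $a\geq1$ and $j>a$. We work in $\A_j$, writing $K[p,q]=I_p\ot K_{q-p}\ot I_{j-q}$, and similarly for $J$. For $0\leq p<j$ let $G_p=K[p,j-1]^{-1}K[p,j]$. Then
\[
G_p^*=(I_p\ot S_{j-1-p,1}^{-1})K[j-1,j].
\]
By Lemma \ref{lem:calc}(3), for $p\geq1$ we have $G_{p-1}^*-G_p^*=I_{p-1}\ot A$, where $A\in\A_{j-p+1}$ and $\|A\|_K\lesssim\theta^{j-p}$. By \eqref{eq:compare}, $\|A\|_J\leq(1+\beta t)^{(j-p+1)/2}\|A\|_K\lesssim\vartheta^{j-p}$. Summing, we get
\begin{equation}\label{eq:G}
\|G_p^*-G_0^*\|_J\lesssim\vartheta^{j-p}.
\end{equation}
Equation \eqref{eq:resolvent}, applied to $J[p,j]$ and to $J[p,j-1]$, gives
\begin{multline}\label{eq:step}
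J[p,j]-J[p,j-1](G_0+t)=K[p,j-1](G_p-G_0)\\
+t\sum_{i=p}^{j-2}J[p,i]K[i+1,j-1](G_{i+1}-G_0).
\end{multline}
Let $\Sigma_i=J[0,a]J[a,i]J[0,i]^{-1}$ for $i\geq a$, and let $\Sigma_i=0$ for $i<a$. So, for $i\geq a$, $\Sigma_i=S^t_{a,i-a}\ot I_{j-i}$, where $S^t$ is formed from $K^t$. Multiply \eqref{eq:step} on the left by $J[0,a]$ when $p=a$ and by $\Sigma_{j-1}$ when $p=0$, and subtract. The terms containing $G_0+t$ cancel, leaving
\begin{multline}\label{eq:diff}
(\Sigma_j-\Sigma_{j-1})J_j=J[0,a]K[a,j-1](G_a-G_0)\\
+t\sum_{i=0}^{j-2}(\Sigma_i-\Sigma_{j-1})J[0,i]K[i+1,j-1](G_{i+1}-G_0).
\end{multline}
Each of the operators $R=J[0,a]K[a,j-1]$ and $R=J[0,i]K[i+1,j-1]$ satisfies $0\leq R\lesssim J_j$, because $K_n\leq J_n$ and $I_1\leq\beta J_1$. For such $R$ and any $A\in\A_j$,
\[
\|RAJ_j^{-1}\|_J\leq\|RJ_j^{-1}\|_J\,\|J_jAJ_j^{-1}\|_J\lesssim\|A^*\|_J .
\]
Put $d_a=1$ and $d_k=\|S^t_{a,k-a}-S^t_{a,k-a-1}\ot I_1\|_J$ for $k>a$. Then $\|\Sigma_i-\Sigma_{j-1}\|_J\lesssim\sum d_k$, the sum being over $k\geq a$ with $i<k<j$. So \eqref{eq:G} and \eqref{eq:diff} yield
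\[
d_j\leq C_1\vartheta^{j-a}+C_1t\sum_{a\leq k<j}\vartheta^{j-k}d_k,\qquad j\geq a,
\]
with $C_1\geq1$ independent of $a$, $j$ and $t$. By induction, $d_j\leq C_1(\vartheta(1+C_1t))^{j-a}$. Fix $t_0>0$ with $1+\beta t_0\leq\theta^{-1}$ and $\vartheta(1+C_1t_0)<1$. Since $S^t_{0,n}=I_n$, Lemma \ref{lem:calc}(3) shows that the kernels $K^t$, $t\leq t_0$, are uniformly local.

\emph{The values $t\geq t_0$.} The sequence $X'_l=tI_1\ot K_{l-1}$ is admissible. By \eqref{eq:resolvent}, its kernel is $K'_n=tI_1\ot K^t_{n-1}$ for $n\geq1$. By \eqref{eq:compare},
\[
X_l'\leq(1+t_0/\beta)^{1-l}K_l' .
\]
Further, since $K_1^t\leq(\beta+t)I_1$, we have for $m,n\geq1$
\[
K'_{m+n}\leq C^2\,tI_1\ot K^t_{m-1}\ot K_1^t\ot K^t_{n-1}\leq C^2(1+\beta/t_0)K_m'\ot K_n' .
\]
Theorem \ref{thm:renewal} therefore shows that $K'$ is local, uniformly in $t\geq t_0$. The operators $\Gamma$ of $K'$ and $K^t$ are related by $\Gamma'_{a,b+1,c}=I_1\ot\Gamma^t_{a,b,c}$, and $\|I_1\ot A\|_{K'}=\|A\|_{K^t}$. So the kernels $K^t$, $t\geq t_0$, are uniformly local too.
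\end{proof}

\begin{lem}\label{lem:path}
Let $K$ be local. There is a continuous, piecewise polynomial path $K(s)$, $0\leq s\leq2$, of uniformly local kernels, with $K_n(0)=\tau^nI_n$ for some $\tau>0$ and $K(2)=K$, whose symbols satisfy
\[
\|\dot X_l(s)K_l(s)^{-1}\|_{K(s)}\lesssim l\,2^{-l}.
\]
\end{lem}

\begin{proof}
Since $X=1-K^{-1}$, the operator $X_l$ is a signed sum of $2^{l-1}$ tensor products of terms of $K$. So $\|X_l\|\leq(2\beta)^l$ by \eqref{eq:compare}. Let $\tau=4\beta$. For $0\leq s\leq1$ take $X_1(s)=sX_1+\tau I_1$ and $X_l(s)=s^lX_l$, $l\geq2$. For $s>0$ the kernel is $s^nK_n^{\tau/s}$, and the scalars $s^n$ do not affect the constants of locality. The estimate holds because $K_l(s)\geq\tau^lI_l$. For $1\leq s\leq2$ take $K(s)=K^{(2-s)\tau}$. Then only $\dot X_1=-\tau I_1$ is nonzero, and $I_1\leq\beta K_1(s)$. Proposition \ref{prop:deform} completes the proof.
\end{proof}

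We fix this path and suppress $s$. Choose $\theta<1$ so that $\mu(b)\lesssim\theta^b$ and $\|\dot X_lK_l^{-1}\|_K\lesssim\theta^l$ along it. Put $\Lambda_N=\dot K_NK_N^{-1}$ and
\[
h_{m,n}=\Lambda_{m+n}-\Lambda_m\ot I_n-I_m\ot\Lambda_n .
\]
The next lemma says that $\Lambda_N$ behaves like a Hamiltonian with exponentially decaying interactions.

\begin{lem}\label{lem:h}
With $\rho=\theta^{1/3}$,
\[
\|h_{m,n}-h_{m,n-1}\ot I_1\|_K\lesssim\rho^n,\qquad\|h_{m,n}-I_1\ot h_{m-1,n}\|_K\lesssim\rho^m .
\]
\end{lem}

\begin{proof}
Since $\dot K=K*\dot X*K$, we have $\Lambda_N=\sum_{i+l+j=N}\Theta_{i,l,j}$, where
\begin{align*}
\Theta_{i,l,j}&=(K_i\ot\dot X_l\ot K_j)K_N^{-1}\\
&=(I_i\ot\dot X_lK_l^{-1}\ot I_j)(S_{i,l}\ot I_j)S_{i+l,j}\\
&=(I_i\ot\dot X_lK_l^{-1}\ot I_j)(I_i\ot S_{l,j})S_{i,l+j}.
\end{align*}
Let $\Theta_{i,l,j}=0$ if $i$ or $j$ is $-1$. The last two expressions and Lemma \ref{lem:calc}(3) give
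\[
\|\Theta_{i,l,j}-\Theta_{i,l,j-1}\ot I_1\|_K\lesssim\theta^{l+j},\qquad
\|\Theta_{i,l,j}-I_1\ot\Theta_{i-1,l,j}\|_K\lesssim\theta^{l+i}.
\]
For $N\geq2$, consider the second difference
\[
\Psi_N=\Lambda_N-\Lambda_{N-1}\ot I_1-I_1\ot\Lambda_{N-1}+I_1\ot\Lambda_{N-2}\ot I_1 .
\]
It is the sum, over $i+l+j=N$, of the operators
\[
\Theta_{i,l,j}-\Theta_{i,l,j-1}\ot I_1-I_1\ot\Theta_{i-1,l,j}+I_1\ot\Theta_{i-1,l,j-1}\ot I_1 .
\]
The four terms can be paired in either of two ways, so each such operator has norm $\lesssim\theta^{l+\max(i,j)}\leq\theta^{N/2}$. Hence $\|\Psi_N\|_K\lesssim N^2\theta^{N/2}\lesssim\rho^N$. The two differences in the statement are
\[
\sum_{N=n+1}^{m+n}I_{m+n-N}\ot\Psi_N\quad\text{and}\quad\sum_{N=m+1}^{m+n}\Psi_N\ot I_{m+n-N},
\]
and the lemma follows.
\end{proof}

We shall choose the weights by the parallel transport of Uhlmann \cite{Uhlmann}. The idea that such a transport can preserve locality comes from the spectral flow of gapped spin systems \cite{BMNS}.

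\begin{proof}[Proof of the equivalence in Theorem \ref{thm:main}]
Let $K$ be local, and take the path of Lemma \ref{lem:path}. Define invertible operators $Y_N(s)\in\A_N$ by the linear equation
\[
\dot Y_N=-\tfrac12Y_N\Lambda_N,\qquad Y_N(0)=\tau^{-N/2}I_N .
\]
Since $\Lambda_NK_N=K_N\Lambda_N^*=\dot K_N$, the operator $Y_NK_NY_N^*$ is constant and equal to $I_N$. So $K_N=(Y_N^*Y_N)^{-1}$ for every $s$, and \eqref{eq:BB} holds. It follows that the operators $B_{m,n}(s)^{\pm1}$ are uniformly bounded. Thus $Z_N=Y_N(I_1\ot Y_{N-1})^{-1}$ is a weight sequence with kernel $K(s)$. Differentiation gives
\begin{equation}\label{eq:Bdot}
\dot B_{m,n}=-\tfrac12\hat h_{m,n}B_{m,n},\qquad B_{m,n}(0)=I,
\end{equation}
where $\hat h_{m,n}=Y_{m+n}h_{m,n}Y_{m+n}^{-1}$.

Put $g_{m,k}=Y_{m+k}(h_{m,k}-h_{m,k-1}\ot I_1)Y_{m+k}^{-1}$. By Lemma \ref{lem:h}, $\|g_{m,k}\|\lesssim\rho^k$. Since $h_{m,0}=0$ and $Y_{m+n}=B_{m+k,n-k}(Y_{m+k}\ot Y_{n-k})$,
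\begin{equation}\label{eq:hhat}
\hat h_{m,n}=\sum_{k=1}^nB_{m+k,n-k}\,(g_{m,k}\ot I_{n-k})\,B_{m+k,n-k}^{-1}.
\end{equation}
In particular $\|\hat h_{m,n}\|\lesssim1$. So the functions
\[
\delta_n(s)=\sup_{m\geq0}\|B_{m,n}(s)-B_{m,n-1}(s)\ot I_1\|,\qquad n\geq1,
\]
are bounded and Lipschitz. Comparing \eqref{eq:hhat} for $n$ and $n-1$ term by term, we get
\[
\|\hat h_{m,n}-\hat h_{m,n-1}\ot I_1\|\lesssim\rho^n+\sum_{k=1}^{n-1}\rho^k\delta_{n-k}.
\]
Together with \eqref{eq:Bdot}, this gives
\[
\delta_n(s)\lesssim\int_0^s\Big(\rho^n+\sum_{k=0}^{n-1}\rho^k\delta_{n-k}(s')\Big)ds' .
\]
Let $\lambda=\sqrt\rho$ and $\Delta_p=\max_{n\leq p}\lambda^{-n}\delta_n$. Then $\Delta_p(s)\lesssim\int_0^s(1+\Delta_p)$, with a constant independent of $p$. Gronwall's inequality bounds $\Delta_p(2)$ independently of $p$, which is the first estimate of \eqref{eq:conv}. The second is proved by the same argument with the order of the tensor factors reversed, starting from the second estimate of Lemma \ref{lem:h}.

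Conversely, assume (2). By Lemma \ref{lem:V}, $K$ is quasi-multiplicative. With $N=m+n$, the number $\|S_{m,n}-S_{m,n-1}\ot I_1\|_K$ is the norm of
\[
B_{m,n}B_{m,n}^*-B_{N-1,1}(B_{m,n-1}B_{m,n-1}^*\ot I_1)B_{N-1,1}^{-1}.
\]
Let $k=\lfloor(n-1)/2\rfloor$. With an error $\lesssim\lambda^{n/2}$, we may replace $B_{m,n}$ and $B_{m,n-1}\ot I_1$ by $B_{m,k}\ot I_{n-k}$, and $B_{N-1,1}$ by $I_{m+k}\ot B_{n-1-k,1}$. These act on different tensor factors, so the resulting expression is zero. By Lemma \ref{lem:calc}(3), $K$ is local.
\end{proof}

\begin{rem}\label{rem:sym}
The operators $Y_N$ are obtained from $K$ by tensor products, algebraic operations and norm limits. They therefore inherit the symmetries of $K$. For instance, if $M=\mathbb C$ and $g$ is a unitary on $E$ such that $g^{\ot n}$ commutes with $K_n$ for all $n$, then $g^{\ot n}$ commutes with $Y_n$ for all $n$.
\end{rem}

\section{Toeplitz Algebras and Their Representations}\label{sec:toeplitz}

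To finish the proof of Theorem \ref{thm:main}, we must recover the unweighted shifts from the weighted ones. It will be useful later that this can be done without taking adjoints.

\begin{lem}\label{lem:recover}
Let $Z$ be as in Theorem \ref{thm:main}(2). The norm closed algebra $\mathcal C$ generated by the operators $V_l\widetilde AV_k^{-1}$, where $k,l\geq0$ and $A\in\LL(E^{\ot k},E^{\ot l})$, contains every $\widetilde A$.
\end{lem}

\begin{proof}
Taking $A=I_k$ shows that $Q_k\in\mathcal C$, and so $P_k\in\mathcal C$. Fix $A\in\LL(E^{\ot k},E^{\ot l})$ and put
\[
x_j=V_{l+j}(A\ot I_j)^{\sim}\,V_{k+j}^{-1}\in\mathcal C,\qquad j\geq0 .
\]
Since $B_{m,0}=I_m$, we have $\widetilde AP_{k+j}=x_jP_{k+j}\in\mathcal C$. Hence $\widetilde A(I-Q_{k+j})\in\mathcal C$ for all $j$. By the second estimate of \eqref{eq:conv}, $B_{l+j,n}$ and $B_{k+j,n}$ differ from $I_l\ot B_{j,n}$ and $I_k\ot B_{j,n}$ by $O(\lambda^j)$, uniformly in $n$. The latter operators are intertwined by $A\ot I_{j+n}$. So $\|x_j-\widetilde AQ_{k+j}\|\to0$, and $\widetilde A\in\mathcal C$.
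\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:V} and \ref{lem:recover} show that $\TT(E)\subseteq\TT(E,Z)$. By the first estimate of \eqref{eq:conv}, the series
\[
V_k=\widetilde{I_k}+\sum_{n\geq1}(B_{k,n}-B_{k,n-1}\ot I_1)^{\sim}
\]
converges in norm. So $V_k\in\TT(E)$, and Lemma \ref{lem:V} gives the reverse inclusion.
\end{proof}

We can now identify the algebras studied in \cite[Sections 6 and 8]{MS16}.

\begin{thm}\label{thm:MS}
Let $X$ be a geometric admissible sequence, for example one that satisfies Hypothesis C, and let $Z$ be any associated weight sequence.
\begin{enumerate}
\item $\sup\|Z_n^{-1}\|<\infty$. In particular, the positive weights associated with $X$ satisfy Hypothesis B.
\item There is a diagonal unitary $U$, commuting with $\varphi_\infty(M)$, such that $U\TT(E,Z)U^*=\TT(E)$.
\item Under Hypothesis A, $U\T(E,Z)U^*=\T(E)$, and the quotient of $\T(E,Z)$ by the ideal generated by $P_0$ is the Cuntz--Pimsner algebra $\mathcal O(E)$.
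\end{enumerate}
\end{thm}

\begin{proof}
The kernel is local by Theorem \ref{thm:renewal}. So (1) follows from Lemma \ref{lem:V}, and (2) from Theorem \ref{thm:main}. For (3), note that $U$ commutes with $P_0$. Under Hypothesis A the left action is injective and by compact operators, so the quotient of $\T(E)$ by the ideal generated by $P_0$ is $\mathcal O(E)$ \cite{Pimsner}.
\end{proof}

Part (1) was obtained in \cite[Proposition 6.12]{MS16} under an additional commutativity assumption. When $E={}_\alpha M$ for an automorphism $\alpha$, part (3) says that the weighted crossed product of \cite[Section 8]{MS16} is the $C^*$-crossed product $M\rtimes_\alpha\mathbb Z$.

Muhly and Solel set out to find the points of the disc whose representations extend to $C^*$-representations of $\T(E,Z)$. Without weights, these are the isometries. The general answer has the same form.

\begin{thm}\label{thm:coburn}
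Assume Hypotheses A and C, and choose weights $Z$ associated with $X$ as in Theorem \ref{thm:main}(2). Put $A_1=Z_1$ and $A_k=Z_k-Z_{k-1}\ot I_1$ for $k\geq2$. The following are equivalent for $\vv\in\overline{D(X,\sigma)}$.
\begin{enumerate}
\item $\sigma\times\vv$ extends to a $C^*$-representation of $\T(E,Z)$.
\item $\vv$ is bounded below and $\Phi_\vv(I)$ is a projection.
\item There is an isometry $\uu\in\mathfrak I(\sigma^E\circ\varphi,\sigma)$ such that
\[
\vv=\Big(\sum_{k\geq1}\uu^{(k)}(A_k\ot I_H)\uu^{(k)*}\Big)\uu .
\]
\end{enumerate}
\end{thm}

Conditions (1) and (2) do not depend on the choice of associated weights.

\begin{proof}
By Pimsner's universal property \cite{Pimsner}, the $C^*$-representations $\pi$ of $\T(E)=\T(E,Z)$ with $\pi\circ\varphi_\infty=\sigma$ correspond to the isometries $\uu$, by $\pi(T_\xi)=\uu L_\xi$. Then $\pi(\widetilde{A_k})=\uu^{(k)}(A_k\ot I_H)\uu^{(k)*}$. We have $W_\xi=DT_\xi$, where $D=P_0+\sum\widetilde{A_k}$, the series converges in norm, and $D$ is invertible. So (1) and (3) are equivalent, and they imply that $\vv=\pi(D)\uu$ is bounded below. By \cite[Lemma 6.4]{MS16},
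\begin{equation}\label{eq:defect}
\sum_{k\geq1}W^{(k)}(X_k\ot I)W^{(k)*}=I-P_0,
\end{equation}
with convergence in norm. Applying $\pi$ shows that $\Phi_\vv(I)$ is a projection. Thus (1) implies (2).

Assume (2). By Theorem \ref{thm:MS}(1) we may apply \cite[Theorem 6.7]{MS16}. It provides a unital $C^*$-representation $\pi$ of $\T(E,Z)$, on a space containing $H$, such that $\pi(F)^*|_H=(\sigma\times\vv)(F)^*$ for $F\in\T_+(E,Z)$. It suffices to show that $H$ is invariant under $\pi(\T(E))$. By \eqref{eq:defect}, the compression of the projection $\pi(P_0)$ to $H$ is $I-\Phi_\vv(I)$. This is again a projection, so $\pi(P_0)H\subseteq H$.

For $\xi\in E$ let $W'_\xi=(WW^*)^{-1}W_\xi$. These are the Cauchy duals of the shifts in the sense of Shimorin \cite{Shimorin}, and they are the shifts with weights $(Z_n^*)^{-1}$. Let $h\in H$. Since $\vv$ is bounded below, $\xi\ot h=\vv^*h'$ for some $h'\in H$. Writing $I_1=\sum\xi_i\ot\xi_i^*$, we find that
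\[
\pi(WW^*)h'=\sum_i\pi(W_{\xi_i})L_{\xi_i}^*\vv^*h'=\sum_i\pi(W_{\xi_i})\sigma(\langle\xi_i,\xi\rangle)h=\pi(W_\xi)h .
\]
Hence $\pi(W_\xi')h=h'-\pi(P_0)h'\in H$. So $H$ is invariant under $\pi(W'_\eta W_\xi^*)$ for all $\eta\in E^{\ot k}$ and $\xi\in E^{\ot l}$. The operators $W'_\eta W_\xi^*$ span the adjoints of the operators $V_l\widetilde AV_k^{-1}$. By Lemma \ref{lem:recover}, $H$ is invariant under every $\pi(\widetilde A)^*$, and therefore under $\pi(\T(E))$.
\end{proof}

Weights of Bergman type lie outside the theory of admissible sequences, as is pointed out in \cite[Section 4]{MS16}. Their kernels are convolution powers $(1-X)^{-p}$. Our results cover them too.

\begin{cor}
Assume Hypothesis A, let $K$ be local, and let $p\geq2$. Then the $p$-fold convolution power $K^{[p]}$ is the kernel of a weight sequence $\check Z$ with $\T(E,\check Z)=\T(E)$.
\end{cor}

\begin{proof}
Take $Z$ for $K$ as in Theorem \ref{thm:main}(2), and put $R_N=K^{[p]}_NK_N^{-1}$ and $F_N=Y_NR_NY_N^{-1}=Y_NK_N^{[p]}Y_N^*$. By quasi-multiplicativity, the positive operators $(N+1)^{1-p}F_N$ have their spectra in a fixed compact subset of $(0,\infty)$. We have
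\[
R_N=\sum_{i=0}^N(I_i\ot K^{[p-1]}_{N-i}K_{N-i}^{-1})S_{i,N-i},
\]
and the first factor of each term has weighted norm $O(N^{p-2})$. So Lemma \ref{lem:calc}(3) gives $\|R_N-I_1\ot R_{N-1}\|_K=O(N^{p-2})$. Hence $F_NZ_N-Z_N(I_1\ot F_{N-1})=O(N^{p-2})$. Divide by $N^{p-1}$ and approximate the square root by polynomials. It follows that
\[
\check Z_N=F_N^{-1/2}Z_N(I_1\ot F_{N-1}^{1/2})
\]
satisfies $\|\check Z_N-Z_N\|\to0$. The products of these weights are $F_N^{-1/2}Y_N$, so their kernel is $K^{[p]}$. Both weight sequences have bounded inverses, so both Toeplitz algebras contain $P_0$, the kernel projection of the respective $WW^*$. They therefore contain the closed span of the operators $T_\xi P_0T_\eta^*$. The two families of shifts differ by elements of this span, so $\T(E,\check Z)=\T(E,Z)=\T(E)$.
\end{proof}

\begin{rem}
Without Hypothesis A, the passage from $\T$ to $\TT$ is necessary. Let $M=\mathbb C$ and $E=\ell^2$, with $X_1=I_1$, $X_2=I_2$ and all other $X_l=0$. For a unit vector $\xi$, the projection $P_0$ belongs to an isolated eigenvalue of $W_\xi^*W_\xi$. So $\T(E,Z)$ is not simple, while $\T(E)=\mathcal O_\infty$ is. We also stress that the equality in Theorem \ref{thm:main} is proved for the transported weights. For the canonical or the positive weights of \cite{MS16}, we assert only unitary equivalence.
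\end{rem}

\section{Absolute Continuity and Matricial Functions}\label{sec:AC}

In this section $X$ is an arbitrary admissible sequence with associated weights $Z$. As in \cite{MS11}, we assume that $M$ has separable predual, that $E$ is countably generated and that Hilbert spaces are separable. Recall that $\mathcal{AC}(\sigma)$ consists of the $\z\in\overline{D(X,\sigma)}$ for which $\sigma\times\z$ extends to an ultraweakly continuous, completely contractive representation of $H^\infty(E,Z)$.

A \emph{potential} of a normal completely positive map $\Phi$ is a bounded operator of the form $\sum_{n\geq0}\Phi^n(a)$, with $a\geq0$. Equivalently, it is an operator $G\geq0$ such that $\Phi(G)\leq G$ and $\Phi^n(G)\to0$ strongly. These are the pure superharmonic operators of \cite{MS11}. We shall use the following theorem from \cite[Section 4]{MS11}, which extends work of Davidson, Li and Pitts \cite{DLP}.
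\begin{quote}
Let $E'$ be a countably generated $W^*$-correspondence over $M$ and let $\mathfrak y\in\mathfrak I(\sigma^{E'}\circ\varphi,\sigma)$ be a contraction. Then $\sigma\times\mathfrak y$ extends to an ultraweakly continuous, completely contractive representation of the unweighted algebra $H^\infty(E')$ if and only if the ranges of the potentials of the map $a\mapsto\mathfrak y(I_{E'}\ot a)\mathfrak y^*$ on $\sigma(M)'$ span a dense subspace of $H$.
\end{quote}
We reduce the weighted problem to this theorem by enlarging the correspondence, much as a complete Pick space is embedded in a Drury--Arveson space \cite{AM}. For a commutative relative of the result, which describes Henkin measures in terms of energy, see Chalmoukis and Hartz \cite{CH}.

\begin{thm}\label{thm:AC}
The following are equivalent for $\z\in\overline{D(X,\sigma)}$.
\begin{enumerate}
\item $\z\in\mathcal{AC}(\sigma)$.
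\item $\Phi_\z$ has an injective potential.
\item There is an operator $C:\F(E)\ot_\sigma H\to H$ with dense range such that $C(F\ot I)=(\sigma\times\z)(F)C$ for all $F\in\T_+(E,Z)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E'=\bigoplus_{k\geq1}E^{\ot k}$. To a point $\z$ of the closed disc we attach the row $\z'=[\z^{(k)}(X_k^{1/2}\ot I_H)]_{k\geq1}$. This is a contraction in $\mathfrak I(\sigma^{E'}\circ\varphi,\sigma)$, and $\z'(I_{E'}\ot a)\z'^*=\Phi_\z(a)$.

First take $\mathfrak w=W\ot I$, acting on the space induced from a faithful normal representation of $M$. It lies in the closed disc \cite[Lemma 5.2]{MS16}, and $\Phi_{\mathfrak w}^n(I)\leq Q_n\ot I$. So $I$ is a potential, and $\mathfrak w'$ defines an ultraweakly continuous, completely contractive representation $\kappa$ of $H^\infty(E')$. It sends the creation operator of $\xi\in E^{\ot k}\subseteq E'$ to $W_{X_k^{1/2}\xi}\ot I$. These creation operators and $M$ generate $H^\infty(E')$ ultraweakly, so we may regard $\kappa$ as a map into $H^\infty(E,Z)$.

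Assume (1). The composition of $\kappa$ with the extension of $\sigma\times\z$ is an ultraweakly continuous, completely contractive representation of $H^\infty(E')$. The intertwiner that determines it agrees with $\z'$ on each $E^{\ot k}\ot_\sigma H$, and so it is $\z'$. Hence the ranges of the potentials of $\Phi_\z$ span a dense subspace. Countably many suffice, and a norm convergent sum of these with positive coefficients is an injective potential.

Assume (2), and let $G=\sum\Phi_\z^n(a)$ be injective. Rearranging positive terms and using \eqref{eq:renewal}, we get $G=\sum_{k\geq0}\z^{(k)}(K_k\ot a)\z^{(k)*}$. So the row
\[
C=[\z^{(k)}(Y_k^{-1}\ot a^{1/2})]_{k\geq0}
\]
is bounded, with $CC^*=G$, and it has dense range. It intertwines the actions of $M$. For $\xi\in E$ and $\eta\in E^{\ot k}$,
\[
C(W_\xi\eta\ot h)=\z^{(k+1)}(\xi\ot Y_k^{-1}\eta\ot a^{1/2}h)=\z L_\xi C(\eta\ot h).
\]
This proves (3).

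Assume (3), and let $F\in H^\infty(E,Z)$. Its Fourier coefficients for the gauge action have the form $W_\xi$. So its Ces\`aro means $F_n$ lie in $\T_+(E,Z)$; they depend completely contractively on $F$ and converge to $F$ ultraweakly. The operators $(\sigma\times\z)(F_n)$ are uniformly bounded and converge weakly on the range of $C$. They therefore have a weak limit $\rho(F)$, which is determined by $\rho(F)C=C(F\ot I)$. The map $\rho$ is completely contractive. The last equation shows that it is multiplicative, that it extends $\sigma\times\z$, and that it is ultraweakly continuous on bounded sets. By the Krein--\v Smulian theorem, it is ultraweakly continuous.
\end{proof}

Recall that a family of functions $f_\sigma:\mathcal{AC}(\sigma)\to B(H_\sigma)$ is \emph{matricial} if $Cf_\sigma(\z)=f_\tau(\mathfrak w)C$ whenever $C$ intertwines $\sigma\times\z$ and $\tau\times\mathfrak w$. The Berezin transforms $\widehat F_\sigma(\z)=(\sigma\times\z)(F)$, $F\in H^\infty(E,Z)$, are matricial. In \cite[Theorem 7.11]{MS16} the converse was obtained only on the open disc.

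\begin{cor}
Every matricial family of functions on the sets $\mathcal{AC}(\sigma)$ is the Berezin transform of an element of $H^\infty(E,Z)$.
\end{cor}

\begin{proof}
Let $\rho_0$ be the representation induced from a faithful normal representation of $M$ of infinite multiplicity. The proof of \cite[Theorem 7.11]{MS16} produces $F\in H^\infty(E,Z)$ such that $f_\sigma(\z)C=\widehat F_\sigma(\z)C$ whenever $\z\in\mathcal{AC}(\sigma)$ and $C\rho_0(\cdot)=(\sigma\times\z)(\cdot)C$. The representation induced from $\sigma$ is a direct summand of $\rho_0$. So Theorem \ref{thm:AC} provides such a $C$ with dense range.
\end{proof}

\section{Weighted Cuntz algebras}

In this section $M=\mathbb C$ and $E=\mathbb C^d$, with $2\leq d<\infty$ and standard basis $e_1,\dots,e_d$. We write $\mathcal K$ for the compact operators on $\F(E)$. The quotient $\T(E,Z)/\mathcal K$ is the weighted Cuntz algebra of \cite{HS1}. In this setting no rate of mixing is needed, although the unitary is no longer explicit. We do not know whether the rate can be dropped for general $M$.

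\begin{thm}\label{thm:mean}
Suppose that the kernel of $Z$ is mixing, as it is when $Z$ is associated with an admissible sequence of finite mean. Then $\T(E,Z)$ is unitarily equivalent to $\T(E)$, and $\T(E,Z)/\mathcal K\cong\mathcal O_d$.
\end{thm}

The plan of the proof, to identify the fixed point algebra of the gauge action and then apply classification, is that of Kuzmin \cite{Kuzmin}.

\begin{proof}
By Lemma \ref{lem:V}, $\T(E,Z)$ contains the $P_k$ and the operators $V_l\widetilde AV_k^{-1}P_k=\widetilde AP_k$. So it contains $\mathcal K$. Let $\mathcal O$ be the quotient, and let $\mathcal B\subseteq\mathcal O$ be the fixed point algebra of the gauge action.

For $x\in\T(E,Z)$ homogeneous of degree $e$, let $x_m:E^{\ot m}\to E^{\ot(m+e)}$ be its restriction. We claim that
\begin{equation}\label{eq:approx}
\|xV_m-V_{m+e}\widetilde{x_m}\|\to0\qquad(m\to\infty).
\end{equation}
For $x=W_\xi$, $\xi\in E$, the difference is zero. For $x=W_\xi^*$ we have $x_N=Y_{N-1}L_\eta^*S_{1,N-1}Y_N^{-1}$, where $\eta=K_1^{-1}\xi$. So on $E^{\ot N}$, $N=m+n$, the difference is
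\[
L_\eta^*Z_N^{-1}\,Y_N(S_{1,N-1}-S_{1,m-1}\ot I_n)Y_N^{-1}\,B_{m,n}.
\]
Its norm is $\lesssim\mu(m-1)\|\xi\|$. Property \eqref{eq:approx} passes to products, sums and norm limits, which proves the claim.

Let $x$ have degree zero. Applying \eqref{eq:approx} to $x$ and $x^*$, we see that $xV_mV_m^*$ and $V_mV_m^*x$ are both asymptotic to $V_m\widetilde{x_m}V_m^*$. The spectra of the $V_mV_m^*$ lie in $\{0\}\cup[C^{-1},C]$. So $x$ asymptotically commutes with $(V_mV_m^*)^{-1/2}$. With $U_m=(V_mV_m^*)^{-1/2}V_m$, it follows that $\|xQ_m-U_m\widetilde{x_m}U_m^*\|\to0$. The map $A\mapsto U_m\widetilde AU_m^*$ induces a unital embedding of $M_{d^m}(\mathbb C)$ in $\mathcal B$. Thus every finite subset of $\mathcal B$ is approximately contained in these matrix algebras for large $m$. By Glimm's local characterization \cite{Glimm}, $\mathcal B$ is the UHF algebra of type $d^\infty$.

The isometries $U_1T_{e_i}=(V_1V_1^*)^{-1/2}W_{Y_1^{-1}e_i}$ lie in $\T(E,Z)$. Their images $s_i\in\mathcal O$ satisfy the Cuntz relations and have degree one. So $\mathcal O$ is generated by $\mathcal B$ and $s_1$, and $\alpha(b)=s_1bs_1^*$ maps $\mathcal B$ onto its corner by a projection of trace $1/d$. By \cite[Sections 2 and 3]{Rordam}, the crossed product $\mathcal B\rtimes_\alpha\mathbb N$ of a UHF algebra by such a proper corner endomorphism is simple and purely infinite. Its $K_0$ and $K_1$ are the cokernel and the kernel of $1-\alpha_*$ on $K_0(\mathcal B)=\mathbb Z[1/d]$. By simplicity, this crossed product is $\mathcal O$. It is nuclear and satisfies the universal coefficient theorem, being a full corner in a crossed product of an AF algebra by $\mathbb Z$. Since $\alpha_*=1/d$, we have $K_1(\mathcal O)=0$ and $K_0(\mathcal O)=\mathbb Z/(d-1)$, generated by the unit. The Kirchberg--Phillips theorem \cite[Theorem 4.2.4]{Phillips} gives $\mathcal O\cong\mathcal O_d$.

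Let $s_1',\dots,s_d'$ be Cuntz isometries that generate $\mathcal O$. Then $s_i'=us_i$ for the unitary $u=\sum s_i's_i^*$. The unitary group of $\mathcal O_d$ is connected \cite{Cuntz}, so $u$ lifts to a unitary $\hat u\in\T(E,Z)$. Define a representation of $\T(E)$ by $\pi(T_{e_i})=\hat uU_1T_{e_i}$. Then $\pi(\T(E))+\mathcal K=\T(E,Z)$. Since $\pi(P_0)$ has rank one, $\pi$ is equivalent to the direct sum of the identity representation and a representation that vanishes on $\mathcal K$. By Voiculescu's theorem \cite{Voiculescu}, there is a unitary $U$ with $UxU^*-\pi(x)\in\mathcal K$ for all $x\in\T(E)$. Hence $U\T(E)U^*=\T(E,Z)$.
\end{proof}

\begin{example}
The conclusion fails for some scalar sequences $X_l=f_lI_l$ in which $f$ is a probability distribution with finite moments of every order less than one. Choose integers with $N_1$ large and $N_k\geq\exp(2N_{k-1})$. Put $f_{N_k}=p_k=(\log N_k)^2/N_k$, put $f_1=1-\sum p_k>0$, and let all other $f_l$ vanish. A walk that visits $N_k-1$ begins with at least $(N_k-1)/N_{k-1}$ steps, none of length $N_k$. So
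\[
u_{N_k-1}\leq(1-p_k)^{(N_k-1)/N_{k-1}}\leq1/N_k,\qquad u_{N_k}\geq p_k .
\]
The weights $Z_n=(u_{n-1}/u_n)^{1/2}I_n$ therefore tend to zero along $n=N_k$. It follows that the finite rank projections $I-Q_{N_k}$ asymptotically commute with $\T(E,Z)$. This algebra is thus quasidiagonal. It contains no proper isometry, and so it is not isomorphic to $\T(E)$.
\end{example}

We close by checking that Theorem \ref{thm:main} applies to the $q$-Fock space, whose symbol is not positive for $q\neq0$.

\begin{example}
Let $0<|q|<1$, and let $G_n=\sum_{\pi}q^{{\rm inv}(\pi)}\pi$ be the $q$-symmetrizer on $E^{\ot n}$ \cite{BS}. There is a constant $c$ with $c^{-n}I_n\leq G_n\leq c^nI_n$ \cite{DN,Bozejko}. The weighted shifts with kernel $K_n=G_n^{-1}$ are unitarily equivalent to the $q$-creation operators. For $N=m+n$, the usual coset decomposition gives
\[
S_{m,n}(\xi_1\ot\dots\ot\xi_N)=\sum_{|F|=m}q^{i(F)}\,\xi_F\ot\xi_{F^c}.
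\]
Here $\xi_F$ is the product of the $\xi_x$, $x\in F$, in increasing order, and $i(F)$ counts the pairs $x>y$ with $x\in F$ and $y\notin F$. So $\|S_{m,n}\|\leq C_q=\prod_{k\geq1}(1-|q|^k)^{-1}$. Since $\|S_{m,n}\|_K$ is the spectral radius of $S_{m,n}$, we get $K_m\ot K_n\leq C_qK_N$.

Let $w_l$ reverse the order of $l$ factors. For $N\geq1$,
\[
\sum_{l=0}^N(-1)^lq^{\binom l2}(w_l\ot I_{N-l})S_{l,N-l}=0,
\]
because the terms indexed by $F$ and by $F\cup\{1\}$ cancel when $1\notin F$. Multiplying on the right by $K_N$ shows that the symbol is $X_l=(-1)^{l+1}q^{\binom l2}w_lK_l$. Hence $X_l\leq|q|^{\binom l2}c^{2l}K_a\ot K_b$ whenever $a+b=l$, and \eqref{eq:cut} gives
\[
K_N\leq\Big(1+C_q^2\sum_ll\,|q|^{\binom l2}c^{2l}\Big)K_m\ot K_n .
\]
So $K$ is quasi-multiplicative. Finally, for $m,n\geq1$, separating the sets $F$ that contain $N$ gives
\[
S_{m,n}-S_{m,n-1}\ot I_1=q^n(I_{m-1}\ot\gamma)(S_{m-1,n}\ot I_1),
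\]
where $\gamma$ moves the last of $n+1$ factors to the front. Since $\gamma$ is unitary and $\gamma(K_n\ot I_1)=(I_1\ot K_n)\gamma$, we have $\|\gamma\|_K\lesssim1$. Thus $K$ is local. Theorem \ref{thm:main} now recovers Kuzmin's theorem \cite{Kuzmin} without classification. By Remark \ref{rem:sym}, the resulting isomorphism with $\T(\mathbb C^d)$ is moreover equivariant for the action of the unitary group $U(d)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Complete Nevanlinna--Pick kernels}, J. Funct. Anal. 175 (2000), 111--124.

\bibitem{AL} A. Arias and F. Latr\'emoli\`ere, \emph{Classification of noncommutative domain algebras}, arXiv:1203.5548.

\bibitem{BMNS} S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, \emph{Automorphic equivalence within gapped phases of quantum lattice systems}, Comm. Math. Phys. 309 (2012), 835--871.

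\bibitem{BCP} A. Bluhm, \'A. Capel and A. P\'erez-Hern\'andez, \emph{Exponential decay of mutual information for Gibbs states of local Hamiltonians}, Quantum 6 (2022), 650; arXiv:2104.04419.

\bibitem{Bozejko} M. Bo\.zejko, \emph{Completely positive maps on Coxeter groups and the ultracontractivity of the $q$-Ornstein--Uhlenbeck semigroup}, Banach Center Publ. 43 (1998), 87--93.

\bibitem{BS} M. Bo\.zejko and R. Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. 137 (1991), 519--531.

\bibitem{CH} N. Chalmoukis and M. Hartz, \emph{Potential theory and boundary behavior in the Drury--Arveson space}, arXiv:2410.07773.

\bibitem{Cuntz} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. 113 (1981), 181--197.

\bibitem{DLP} K. R. Davidson, J. Li and D. R. Pitts, \emph{Absolutely continuous representations and a Kaplansky density theorem for free semigroup algebras}, J. Funct. Anal. 224 (2005), 160--191.

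\bibitem{DN} K. Dykema and A. Nica, \emph{On the Fock representation of the $q$-commutation relations}, J. Reine Angew. Math. 440 (1993), 201--212.

\bibitem{EFP} P. Erd\H{o}s, W. Feller and H. Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. 55 (1949), 201--204.

\bibitem{Glimm} J. Glimm, \emph{On a certain class of operator algebras}, Trans. Amer. Math. Soc. 95 (1960), 318--340.

\bibitem{HS1} L. Helmer and B. Solel, \emph{Weighted Cuntz algebras}, arXiv:2006.10372.

\bibitem{HS2} L. Helmer and B. Solel, \emph{Weighted Cuntz--Krieger algebras}, arXiv:2108.05601.

\bibitem{JSW} P. E. T. J\o rgensen, L. M. Schmitt and R. F. Werner, \emph{$q$-canonical commutation relations and stability of the Cuntz algebra}, Pacific J. Math. 165 (1994), 131--151.

\bibitem{Kendall} D. G. Kendall, \emph{Unitary dilations of Markov transition operators, and the corresponding integral representations for transition-probability matrices}, in Probability and Statistics: The Harald Cram\'er Volume, Almqvist \& Wiksell, 1959, 139--161.

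\bibitem{Kribs} D. W. Kribs, \emph{Inductive limit algebras from periodic weighted shifts on Fock space}, New York J. Math. 8 (2002), 145--159.

\bibitem{Kuzmin} A. Kuzmin, \emph{CCR and CAR algebras are connected via a path of Cuntz--Toeplitz algebras}, Comm. Math. Phys. 399 (2023), 1623--1645; arXiv:2203.10058.

\bibitem{MS11} P. S. Muhly and B. Solel, \emph{Representations of Hardy algebras: absolute continuity, intertwiners, and superharmonic operators}, Integral Equations Operator Theory 70 (2011), 151--203; arXiv:1006.1398.

\bibitem{MS16} P. S. Muhly and B. Solel, \emph{Matricial function theory and weighted shifts}, Integral Equations Operator Theory 84 (2016), 501--553; arXiv:1507.02115.

\bibitem{Muller} V. M\"uller, \emph{Models for operators using weighted shifts}, J. Operator Theory 20 (1988), 3--20.

\bibitem{OD} D. P. O'Donovan, \emph{Weighted shifts and covariance algebras}, Trans. Amer. Math. Soc. 208 (1975), 1--25.

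\bibitem{Phillips} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. 5 (2000), 49--114.

\bibitem{Pimsner} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$}, in Free Probability Theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem{Popescu} G. Popescu, \emph{Operator theory on noncommutative domains}, Mem. Amer. Math. Soc. 205 (2010), no. 964.

\bibitem{Rordam} M. R\o rdam, \emph{Classification of certain infinite simple $C^*$-algebras}, J. Funct. Anal. 131 (1995), 415--458.

\bibitem{Shimorin} S. Shimorin, \emph{Wold-type decompositions and wandering subspaces for operators close to isometries}, J. Reine Angew. Math. 531 (2001), 147--189.

\bibitem{Uhlmann} A. Uhlmann, \emph{Parallel transport and ``quantum holonomy'' along density operators}, Rep. Math. Phys. 24 (1986), 229--240.

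\bibitem{Voiculescu} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976), 97--113.

\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
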